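# The Library Version of Powell's Direction Set Method Can Fail on Convex Quadratics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell's direction set method is a standard tool for minimization without derivatives. Numerical Recipes and SciPy implement it with a small change in the point from which each new direction is measured. Powell's own version converges linearly on every strictly convex quadratic. We prove that the library version does not. In two variables it always converges, but on an open set of quadratics and starting points its error decays only like $k^{-3/2}$. In four variables it fails on an explicit quadratic with integer data. In every sufficiently large dimension there is a strictly convex quadratic on which it converges to a nonstationary point from an open set of starting points. All results assume exact arithmetic and exact line searches.

## 1 Introduction

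The direction set method of Powell [6] is among the oldest and most widely used algorithms for derivative-free optimization. It minimizes a function $f:\mathbb R^n\to\mathbb R$ along $n$ directions in turn, and then decides by an extrapolation test whether the resulting displacement should replace one of them. Most users meet it as the routine `powell` of Numerical Recipes [8] or as `method='Powell'` in SciPy [11]. With exact line searches, no bounds and no stopping test, these codes perform the following iteration.

**Algorithm 1 (Library version of Powell's method).** Given $x_0$, set $p_0=x_0$ and let $d_1,\dots,d_n$ be the coordinate directions. For $k=0,1,\dots$:

1. Starting at $x_k$, minimize $f$ along $d_1,\dots,d_n$ in turn. We call this a *sweep* and denote its end point by $p_{k+1}$. Let $\Delta$ be the largest of the $n$ decreases in $f$, and $\ell$ the first index attaining it.
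2. Set $s=p_{k+1}-p_k$, $\ f_1=f(x_k)$, $\ f_2=f(p_{k+1})$ and $f_3=f(p_{k+1}+s)$.
3. If
$$f_3<f_1\quad\text{and}\quad 2(f_1-2f_2+f_3)(f_1-f_2-\Delta)^2<\Delta(f_1-f_3)^2,\tag{1}$$
let $x_{k+1}$ minimize $f$ on $p_{k+1}+\mathbb Rs$, and set $d_\ell\leftarrow d_n$ and then $d_n\leftarrow s$. Otherwise set $x_{k+1}=p_{k+1}$.

In Powell's paper the displacement is $s=p_{k+1}-x_k$. The codes use $p_k$ in place of $x_k$, because they save the current point before the line search of Step 3.

Powell designed the test (1) to keep the directions independent when $f$ is quadratic, and his argument does not cover this change. We know of no convergence theorem or counterexample for Algorithm 1, even on strictly convex quadratics. This paper settles whether it converges on that class, with the following results.

1. For $n=2$ the method always converges. However, $f(x_k)-\min f$ is of exact order $k^{-3/2}$ on an explicit open set of quadratics and starting points (Theorem 3.2).
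2. For every $n\ge4$ the method can fail to minimize a strictly convex quadratic (Theorem 4.1).
3. For every sufficiently large $n$, failure can occur from an open set of starting points (Theorem 5.1). It then has positive probability under any random initialization with a positive density.

Section 2 simplifies the test (1). Sections 3, 4 and 5 prove the three results, and Section 6 discusses their scope and the questions that remain.

### 1.1 Related Work

Powell [6] gave a basic procedure, which always discards the oldest direction, and a safeguarded procedure based on (1). Zangwill [13] found a quadratic on which the basic procedure loses linear independence, and he proved convergence of a simplified safeguarded procedure on strictly convex functions. Our example in Section 4 also ends with an exactly dependent list, but it has to pass the safeguard. Brent [1] avoids dependence by resetting the directions. Toint and Callier [10] studied the connection between uniform independence of the directions and convergence, and Coope and Price [2] gave a convergent conjugate direction method on grids.

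Counterexamples are known for several related algorithms. They include Powell's nonconvex examples for coordinate search [7], McKinnon's for the Nelder–Mead method [5], and recent ones for the DFP method [4] and for BFGS on nonsmooth functions [12]. Like [5] and [12], Section 5 is built around a self-similar orbit. The matrix used there is a complex perturbation of the equicorrelated matrix on which cyclic coordinate descent is slow [3, 9]. The geometric form of its Gauss–Seidel eigenvectors comes from that literature.

## 2 Notation and Preliminaries

Algorithm 1 commutes with affine changes of variables, and it is unaffected by rescaling a direction or adding a constant to $f$. A strictly convex quadratic with the coordinate directions is therefore equivalent to
$$f(x)=\|x\|^2$$
on a Euclidean space, with an arbitrary basis as the initial list. We work in this form, so the minimizer is $0$. A line search along $d$ is the orthogonal projection onto $d^\perp$, and it decreases $f$ by the squared length of the step.

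In iteration $k$ we write
$$\sigma=\|x_k-p_k\|^2=f(p_k)-f(x_k).$$
Thus $\sigma=0$ if $k=0$ or if the previous iteration made no replacement.

**Lemma 2.1.** *If $\Delta>0$, the test (1) is equivalent to*
$$\|s\|^2<\Delta+\sigma/2.\tag{2}$$

*Proof.* Put $S=f_1-f_2\ge\Delta$ and $Q=\|s\|^2-\sigma/2$. The parallelogram law gives $f(p_k)+f_3=2f_2+2\|s\|^2$. Hence $f_1-2f_2+f_3=2Q$ and $f_1-f_3=2(S-Q)$. So (1) says that $Q<S$ and
$$0<\Delta(S-Q)^2-Q(S-\Delta)^2=(\Delta-Q)(S^2-\Delta Q).$$
The last factor is positive when $Q<S$, and $Q<\Delta$ implies $Q<S$. ∎

For comparison, we recall Powell's determinant argument [6].

**Proposition 2.2.** *If Step 2 uses $s=p_{k+1}-x_k$, the method converges linearly on every strictly convex quadratic.*

*Proof.* The calculation above applies with $\sigma=0$, so a replacement requires $\|s\|^2<\Delta$. Normalize the directions. Then $s=\sum_j\alpha_jd_j$ with $\alpha_\ell^2=\Delta$, so a replacement multiplies $|\det(d_1,\dots,d_n)|$ by $\sqrt\Delta/\|s\|>1$. The lists therefore remain in a compact set of bases.

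For a basis, the sweep is a product of orthogonal projections whose ranges meet only in $0$, and so has norm less than one. By compactness the bound is uniform. ∎

Algorithm 1 loses this argument in two ways. The term $\sigma/2$ relaxes the test. In addition, $s$ contains the step $x_k-p_k$ along $d_n$, which the sweep may partly or wholly undo. Section 3 exploits the first effect, and Sections 4 and 5 exploit both.

## 3 Sublinear Convergence in Two Variables

In the plane, successive replacements can be computed in closed form.

**Lemma 3.1.** *Let $n=2$. Suppose that iteration $k$ begins with $0\neq p_k\perp d_1$, that $x_k$ is the projection of $p_k$ onto $d_2^\perp$, and that the two directions make an angle $\psi_k\in(0,\pi/2)$. Put $u_k=\cot\psi_k$. A replacement occurs if and only if $u_k^2>1+\sqrt2$. In that case the hypotheses hold again in iteration $k+1$, and*
$$u_{k+1}=u_k+\frac1{u_k},\qquad f(x_{k+1})=f(x_k)\cos^4\psi_k\cos^2\psi_{k+1}.\tag{3}$$

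*Proof.* Write $\psi=\psi_k$. Choose orthonormal coordinates in which $d_2=(0,1)$, $x_k=(b,0)$ and $p_k=(b,-b\tan\psi)$. The two decreases are $b^2\sin^2\psi$ and $b^2\sin^2\psi\cos^2\psi$, so $\ell=1$. Moreover,
$$p_{k+1}=(b\cos^2\psi,0),\qquad s=b(-\sin^2\psi,\tan\psi),\qquad\sigma=b^2\tan^2\psi .$$
Condition (2) reduces to $\cos^4\psi>1/2$, that is, $u_k^2>1+\sqrt2$.

The new list is $(d_2,s)$, and $p_{k+1}\perp d_2$. Its angle satisfies $\tan\psi_{k+1}=\sin\psi\cos\psi$, which is the first identity in (3). The second follows from $\|x_{k+1}\|=\|p_{k+1}\|\cos\psi_{k+1}$. ∎

**Theorem 3.2.** *Algorithm 1 converges to the minimizer of every strictly convex quadratic in two variables. Let*
$$f(z)=z_1^2+2cz_1z_2+z_2^2,\qquad 0<c<1,$$
*and suppose that the starting point $(z_1,z_2)$ satisfies*
$$0<-\frac{(1-c^2)z_2}{z_1+cz_2}<c-\sqrt{(1+\sqrt2)(1-c^2)}.\tag{4}$$
*Then $k^{3/2}f(x_k)$ converges to a positive finite limit.*

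*Proof.* Suppose first that Lemma 3.1 applies, with a replacement, in every iteration from some point on. Since $\cos^2\psi_k=u_k/u_{k+1}$, equation (3) shows that $f(x_k)u_k^2u_{k+1}$ is constant. Also $u_{k+1}^2=u_k^2+2+u_k^{-2}$, so $u_k^2/k\to2$. Hence $k^{3/2}f(x_k)$ has a positive finite limit.

Now assume (4), and use the inner product defined by $f$. Let $\alpha=z_1+cz_2$, and let $r$ be the middle expression in (4). The first sweep has decreases $\alpha^2$ and $r^2\alpha^2$, and displacement $s=\alpha(-1,r)$. Since $0<r<c$, we have $\ell=1$ and
$$\|s\|^2=\alpha^2(1-2cr+r^2)<\Delta.$$
The new list is $((0,1),s)$. The hypotheses of Lemma 3.1 hold for $k=1$, with $u_1^2=(c-r)^2/(1-c^2)>1+\sqrt2$. As $u_k$ increases, every later iteration makes a replacement.

Finally, consider an arbitrary quadratic and a run that never reaches the minimizer. For $k\ge1$ we have $x_k\perp d_2$, which forces $\ell=1$. In every replacement, $s$ thus has a nonzero coefficient on the discarded direction, and the list remains a basis.

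If all iterations make replacements, Lemma 3.1 applies from $k=2$ onward. If one iteration makes none, then in the next one $p_k=x_k$ and $p_{k+1}$ lie on the line $d_2^\perp$. A replacement would then reach the minimizer. So none occurs again, and the sweeps converge linearly. ∎

For example, (4) holds for $5z_1^2+9z_1z_2+5z_2^2$ from the starting point $(2,-1)$. The Hessian of this function has condition number $19$. As $c\to1$, the double cone (4) tends to one quarter of all directions in the plane.

## 4 A Counterexample in Four Variables

If the last search of a sweep exactly undoes the step $x_k-p_k$, then $s$ lies in the span of $d_1,\dots,d_{n-1}$. The test (2) does not prevent $s$ from replacing $d_n$ in this situation.

**Theorem 4.1.** *For every $n\ge4$ there are a strictly convex quadratic on $\mathbb R^n$ and a starting point for which Algorithm 1 satisfies $f(x_k)>\min f+140$ for all $k$.*

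*Proof.* In $\mathbb R^4$ take $x_0=(-188,-2,-9,9)$ and the initial list $(g,a,b,c)$, where
$$g=(184,-16,18,13),\quad a=(1,1,0,0),\quad b=(2,-1,1,0),\quad c=(0,0,1,1).$$
The vector $\nu=(1,-1,-3,3)$ is orthogonal to the independent vectors $a,b,c$, and $\langle g,\nu\rangle=185$. So the list is a basis. The first two sweeps are as follows.

| Iteration | Direction | Point reached | Decrease |
|---|---|---|---|
| 0 | $g$ | $(-4,-18,9,22)$ | 34605 |
| 0 | $a$ | $(7,-7,9,22)$ | 242 |
| 0 | $b$ | $(-3,-2,4,22)$ | 150 |
| 0 | $c$ | $p_1=(-3,-2,-9,9)$ | 338 |
| 1 | $c$ | $(0,-2,-9,9)$ | 0 |
| 1 | $a$ | $(1,-1,-9,9)$ | 2 |
| 1 | $b$ | $(3,-2,-8,9)$ | 6 |
| 1 | $(1,0,0,0)$ | $p_2=(0,-2,-8,9)$ | 9 |

In iteration 0 we have $s=(185,0,0,0)$ and $\|s\|^2=34225<34605$. The list becomes $(c,a,b,s)$, and $x_1=(0,-2,-9,9)$.

In iteration 1 we have $\sigma=\Delta=9$, $\ell=4$ and $s=(3,0,1,0)=a+b$. Since $10<9+9/2$, the list becomes $(c,a,b,a+b)$.

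All directions are now orthogonal to $\nu$, and $\langle p_2,\nu\rangle=53$. Every later point stays in the hyperplane $\langle x,\nu\rangle=53$, because each new direction is a difference of two points in it. Hence $f(x_k)\ge53^2/20>140$.

For $n>4$, insert after $g$ an orthonormal basis of the remaining $n-4$ dimensions. Searches along these directions make no move. ∎

In the usual coordinates, the example is $F(z)=\|x_0+z_1g+z_2a+z_3b+z_4c\|^2$, started at $z=0$.

## 5 Failure from an Open Set of Starting Points

The cancellation in Section 4 requires a special starting point. We now show that a partial cancellation, repeated in every iteration, causes failure from an open set.

**Theorem 5.1.** *There is an $n_0$ such that, for every $n\ge n_0$, there are a strictly convex quadratic $f$ on $\mathbb R^n$ and a nonempty open set $U\subset\mathbb R^n$ with the following property. From every $x_0\in U$, the iterates of Algorithm 1 converge to a point at which $f\ge\min f+1/4$.*

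In these runs, $n-1$ directions eventually stay fixed and span a hyperplane. The last direction is replaced in every iteration. It turns toward that hyperplane so quickly that the total progress transverse to the hyperplane is small.

### 5.1 A Shrinking Spiral

Let $m$ be a large integer, and set
$$\varepsilon=\frac{2\pi}{17m},\qquad\gamma=\frac1{1+e^{-i\varepsilon}}=\frac12+\frac i2\tan\frac\varepsilon2 .$$
Let $G$ be the $m\times m$ Hermitian matrix with $1$ on the diagonal, $\gamma$ below it and $\bar\gamma$ above it. Its real part is at least $I/2$, and its imaginary part has norm at most $\frac m2\tan\frac\varepsilon2\to\pi/34$. So $G$ is positive definite for large $m$.

We regard $\mathbb C^m$ as a real Euclidean space with $\|x\|^2=x^*Gx$, and denote its standard complex basis by $c_1,\dots,c_m$. The two searches along the orthonormal directions $c_j$ and $ic_j$ change the coordinate $x_j$ so that $(Gx)_j=0$. Thus the searches along $c_1,ic_1,\dots,c_m,ic_m$ apply the complex linear map $x\mapsto x'=Tx$ defined by
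$$x_j'+\gamma\sum_{l<j}x_l'+\bar\gamma\sum_{l>j}x_l=0,\qquad j=1,\dots,m.\tag{5}$$
Its range lies in $W=\{x:(Gx)_m=0\}$.

**Lemma 5.2.** *For large $m$, the equation $q^{m-1}(q-\bar\gamma)=\gamma$ has $m-1$ distinct roots $q\neq1$, and their moduli tend to one uniformly. The vectors $(1,q,\dots,q^{m-1})$ form a basis of $W$. They are eigenvectors of $T$, with eigenvalues $t=t(q)$ satisfying*
$$t=e^{-i\varepsilon}q^m,\qquad 1/t=1+e^{i\varepsilon}-1/q.\tag{6}$$
*Every such root in a fixed small neighborhood of $1$ has an integer index $j\equiv1\pmod{17}$, $j\ne1$, for which $|j|\varepsilon=O(|q-1|)$ and*
$$\operatorname{Im}t=-j\varepsilon+O(j^2\varepsilon^2),\qquad\operatorname{Re}t=1-\left(\tfrac32j^2-j\right)\varepsilon^2+O(|j\varepsilon|^3).\tag{7}$$
*The implied constants are absolute. Exactly one root $q_*$ has index $-16$.*

Let $v$ be a unit eigenvector for $q_*$. Its eigenvalue is
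$$t_*=1-h+i\tau,\qquad h=400\varepsilon^2+O(\varepsilon^3),\qquad\tau=16\varepsilon+O(\varepsilon^2).$$

Suppose that a list consists of the directions above followed by a last direction $d$, and that $x_k$ minimizes $f$ on $p+\mathbb Rd$, where $p=p_k$. If the iteration replaces the last direction, it maps $(p,d)$ to $(p',d')$ by
$$x=p+\lambda d,\qquad p'=Tx+\theta d,\qquad d'=p'-p,\tag{8}$$
where $\lambda=-\langle p,d\rangle/\|d\|^2$ and $\theta=-\langle Tx,d\rangle/\|d\|^2$. For given $\lambda$ and $\theta$ this map is linear. On the coordinates of $(p,d)$ along an eigenvector with eigenvalue $t$, it acts by the matrix
$$M(t,\lambda,\theta)=\begin{pmatrix}t&\lambda t+\theta\\ t-1&\lambda t+\theta\end{pmatrix}.$$

We first solve (8) on the complex line $\mathbb Cv$. Suppose that $p/d=-(u+i)/\xi$ with $u,\xi>0$. Then $d=i\xi x$ and $p=(1-iu)x$, so
$$\lambda=u/\xi,\qquad\theta=-\tau/\xi,\qquad p'=(1-h)x,\qquad d'=(-h+iu)x.$$
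The new parameters are
$$u'=\frac hu,\qquad\xi'=\frac{u^2+h^2}{(1-h)u}.\tag{9}$$
This map has the fixed point $u=\sqrt h$, $\ \xi=\xi_*=\sqrt h\,(1+h)/(1-h)$, which we call the *spiral*. On it, the values of $\lambda$, $\theta$, $p/d$ and $\|d'\|/\|d\|$ are, respectively,
$$\lambda_*=\frac{1-h}{1+h},\qquad\theta_*=-\frac{\lambda_*\tau}{\sqrt h},\qquad\zeta_*=-\lambda_*\Big(1+\frac i{\sqrt h}\Big),\qquad\rho=\frac{1-h}{\sqrt{1+h}}.$$
In particular,
$$\lambda_*=1+O(\varepsilon^2),\qquad\theta_*=-\tfrac45+O(\varepsilon),\qquad\rho^2=1-1200\varepsilon^2+O(\varepsilon^3).\tag{10}$$

We check that the algorithm does replace the last direction on the spiral. Normalize $\|x\|=1$. The first $2m$ searches decrease $f$ by $1-|t_*|^2\sim544\varepsilon^2$ in total. The pair $c_j,ic_j$ contributes $|1-t_*|^2|x_j|^2$. These $m$ contributions are asymptotically equal, because $|q_*|^m=|t_*|\to1$. The last search decreases $f$ by $\tau^2\sim256\varepsilon^2$, which is therefore strictly the largest decrease for large $m$. Finally,
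$$\|d'\|^2=h+h^2\sim400\varepsilon^2,\qquad\Delta+\sigma/2=\tau^2+h/2\sim456\varepsilon^2,$$
so (2) holds strictly.

The next lemma shows that the other eigendirections decay faster than the spiral.

**Lemma 5.3.** *For large $m$, we have $|\lambda_*+\theta_*|<\rho^2$, and $M(t(q),\lambda_*,\theta_*)$ has spectral radius less than $\rho$ for every root $q\notin\{1,q_*\}$.*

### 5.2 Technical Proofs

We prove the two lemmas first. We then show that the spiral traps nearby runs, and that an open set of starting points enters the trap.

*Proof of Lemma 5.2.* Since $\gamma+\bar\gamma=1$, the polynomial $q^{m-1}(q-\bar\gamma)-\gamma$ vanishes at $1$. Since $\gamma\to1/2$, the moduli of its roots tend to one uniformly. Its critical points $0$ and $(1-1/m)\bar\gamma$ are therefore not roots, and all roots are simple.

For a root $q\ne1$, put $t=\bar\gamma q/(q-\bar\gamma)=(\bar\gamma/\gamma)q^m$. This gives (6). With $x_l=q^{l-1}$ and $x'=tx$, the left side of (5) multiplied by $q-1$ is
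$$q^{j-1}\big[t(q-\bar\gamma)-\bar\gamma q\big]+\big[\bar\gamma q^m-\gamma t\big]=0.$$
These $m-1$ eigenvectors are independent, being Vandermonde vectors. They lie in the range of $T$ because $t\neq0$, and hence form a basis of $W$.

For a root near $1$, write $q=e^{z/m}$ with $|z|/m$ small. By (6),
$$e^{-z}=1+e^{-i\varepsilon}(1-e^{-z/m}).\tag{11}$$
Thus $z=2\pi i\kappa+z_0$ for an integer $\kappa$, with $|z_0|\le2|z|/m$. If $\kappa=0$, this forces $z=0$, which is excluded.

Put $j=17\kappa+1$ and $w=2\pi\kappa/m=(j-1)\varepsilon$. Since $|w|\ge2\pi/m$, we have $z/m=iw+O(w^2)$. The second identity in (6) gives $1/t=1+ij\varepsilon+O(w^2)$. Consequently $\operatorname{Re}z=\log|t|=O(w^2)$, and $\operatorname{Re}(z/m)=O(|w|^3)$. Expanding (6) once more,
$$\operatorname{Re}(1/t)=1+\tfrac12(w^2-\varepsilon^2)+O(|w|^3).$$
Taking reciprocals gives (7).

The index $-16$ corresponds to $\kappa=-1$, in which case $z\to-2\pi i$. As $m\to\infty$, equation (11) tends locally uniformly to $e^{-z}=1$. By Hurwitz's theorem it has exactly one solution near $-2\pi i$. ∎

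*Proof of Lemma 5.3.* The first claim follows from (10). The eigenvalues $\mu$ of $M(t,\lambda_*,\theta_*)$ satisfy
$$\mu^2-(t+\lambda_*t+\theta_*)\mu+\lambda_*t+\theta_*=0.\tag{12}$$
Suppose that the second claim fails along a sequence $m\to\infty$. Passing to a subsequence, the offending roots $q$ converge to a point $q_\infty$ of the unit circle.

*Case 1: $q_\infty\neq1$.* By (6), $t$ converges to a point of the connected set
$$\Gamma=\{t:|2-1/t|=1,\ t\ne1\}.$$
Equation (12) tends to $\mu^2-(2t-\frac45)\mu+t-\frac45=0$. Suppose that $t\in\Gamma$ and that this equation has a root $\mu=e^{i\phi}$. Then $\mu\neq1$, and
$$2-\frac1t=\frac{10\mu^2-2\mu-3}{5\mu^2+4\mu-4}.$$
The squared modulus of the numerator exceeds that of the denominator by $4(1-\cos\phi)(19+10\cos\phi)>0$, contradicting $t\in\Gamma$.

At $t=1/3\in\Gamma$ the roots are $(-1\pm\sqrt{106})/15$, both in the open unit disk. By connectedness, both roots lie in that disk for every $t\in\Gamma$. This is a contradiction, because $\rho\to1$.

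*Case 2: $q_\infty=1$.* The index of $q$ satisfies $|j|\ge18$ and $j\varepsilon\to0$. One solution of (12) tends to $1/5$, and the other tends to $1$. For the latter, write (12) as
$$(\mu-1)^2+a(\mu-1)=(t-1)\big[1+(1+\lambda_*)(\mu-1)\big],$$
where $a=1-\lambda_*-\theta_*=\frac45+O(\varepsilon)$ is real. This gives
$$\mu-1=\frac{t-1}{a}+\Big(\frac2{a^2}-\frac1{a^3}\Big)(t-1)^2+O(|j\varepsilon|^3).$$
Substituting (7), we obtain
$$|\mu|^2=1-\Big(\frac{145}{32}j^2-\frac52j\Big)\varepsilon^2+O(|j\varepsilon|^3).$$
For large $m$ this is at most $1-4.2j^2\varepsilon^2\le1-1360\varepsilon^2$. By (10) it is less than $\rho^2$, again a contradiction. ∎

From now on $m$ is fixed and large, and constants may depend on it. For $r\ge3$, adjoin to $\mathbb C^m$ orthonormal vectors $y,w_1,\dots,w_r$, all orthogonal to $\mathbb C^m$. The real dimension is $n=2m+1+r$. Extend $T$ by $Ty=y$ and $Tw_l=0$.

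Call a list *arranged* if its first $n-1$ entries are $c_1,ic_1,\dots,c_m,ic_m$ in this order, with $w_1,\dots,w_r$ inserted anywhere. The searches along these entries apply $T$.

Let $W^\circ$ be the complex span of the eigenvectors in Lemma 5.2 other than $v$. For $p,d\in W\oplus\mathbb Ry$, write
$$p=\beta v+p^\circ+Yy,\qquad d=\delta v+d^\circ+Zy,\qquad p^\circ,d^\circ\in W^\circ.$$
By Lemma 5.3, there is a norm $\|\cdot\|_*$ on $W^\circ\times W^\circ$ in which (8), with coefficients $\lambda_*$ and $\theta_*$, has operator norm less than $\rho$. For $\delta\neq0$, set
$$E=\frac{\|(p^\circ,d^\circ)\|_*}{|\delta|}+\frac{|Z|}{|\delta|^2}.$$

**Lemma 5.4.** *There is an $\eta>0$ with the following property. Suppose that iteration $k$ begins with an arranged list whose last entry is a nonzero real multiple of $d$. Suppose that $p=p_k$ and $d$ lie in $W\oplus\mathbb Ry$, and that $x_k$ minimizes $f$ on $p+\mathbb Rd$. If*
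$$0<|\delta|<1,\qquad|\beta/\delta-\zeta_*|<\eta,\qquad E<\eta,\qquad|Y-1|<\eta,$$
*then the iterates converge to $Y_\infty y$ for some $Y_\infty\ge1/2$.*

*Proof.* Consider states with
$$0<|\delta|<1,\qquad|Y|\le2,\qquad|\beta/\delta-\zeta_*|\le\eta_1,\qquad E\le\eta_1,\tag{13}$$
where $\eta_1$ is small. Define $u$ and $\xi$ by $\beta/\delta=-(u+i)/\xi$.

After division by $|\delta|^2$, the inner products defining $\lambda$ and $\theta$ differ by $O(E)$ from those for the planar state $(\beta v,\delta v)$. Here the $y$-components contribute only $O(|Z|/|\delta|^2)$. The same estimate holds for each decrease in the sweep, for $\sigma$, and for $\|d'\|^2$.

The inequalities checked on the spiral are strict. For small $\eta_1$, the iteration therefore replaces the last direction and follows (8). The new list is arranged, and the new state lies in $W\oplus\mathbb Ry$.

The $y$-components obey $Z'=(\lambda+\theta)Z$ and $Y'=Y+Z'$. As $\eta_1\to0$, the quantities $\lambda$, $\theta$ and $|\delta'/\delta|$ tend uniformly to $\lambda_*$, $\theta_*$ and $\rho$. Lemma 5.3 and the choice of norm then give a constant $\chi<1$ such that, for small $\eta_1$,
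$$0<|\delta'|\le\chi|\delta|,\qquad E'\le\chi E,\qquad|Y'-Y|\le E'.$$
Put $L=|\log(u/\sqrt h)|$. The planar map (9) preserves $L$, and its second component does not depend on $\xi$. Hence, for some constant $C$,
$$L'\le L+CE,\qquad|\xi'-\xi_*|\le C(L+E).$$

As long as (13) holds, the total increase in $L$ and the total change in $Y$ are thus $O(\eta)$. If $\eta$ is small enough relative to $\eta_1$, induction shows that (13) holds forever and that $Y\ge1/2$ throughout. Both $\delta$ and $E$ tend to zero geometrically. It follows that $d\to0$ and $p\to Y_\infty y$. The points $x=p+\lambda d$ have the same limit. ∎

*Proof of Theorem 5.1.* Take $n_0=2m+4$. The initial list will be
$$(g,\ c_1,ic_1,\dots,c_m,ic_m,\ w_r,\dots,w_1).\tag{14}$$
A sweep then consists of a search along $g$ followed by $T$. We first construct two iterations with $g\perp y$, and perturb $g$ afterward.

Let $d_*=v/2$, $\ p_*=\zeta_*d_*$ and $R=p_*/t_*$. As $m\to\infty$,
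$$\frac{\langle p_*,d_*\rangle}{\|d_*\|^2}=-\lambda_*\to-1,\qquad\frac{\langle R,d_*\rangle}{\|d_*\|^2}=-\frac{\lambda_*(1-h+\tau/\sqrt h)}{|t_*|^2}\to-\frac95 .$$
We may therefore assume that $m$ was chosen so large that
$$2\langle p_*,d_*\rangle<\langle R,d_*\rangle<0.\tag{15}$$

For large $K>0$, put $P=p_*-Kd_*$. By (15), the number $\omega^2=\langle R,P-R\rangle$ is positive, and it is $O(K)$. Define
$$g=R+\omega w_1-P.$$
Then $R+\omega w_1\perp g$. So a sweep from $P+y$ first reaches $R+\omega w_1+y$ and ends at $p_*+y$. Its first decrease is
$$\|P\|^2-\|R\|^2-\omega^2=K^2\|d_*\|^2+K\big(\langle R,d_*\rangle-2\langle p_*,d_*\rangle\big)+O(1).$$
The other decreases are $O(K)$. By (15), we can fix $K$ so large that the first decrease is strictly the largest and exceeds $\|Kd_*\|^2$.

Next choose
$$x_0=P/t_*+\omega'w_1+N(w_2+w_3)+y,$$
with $\omega'$ determined by $x_0\perp g$. This is possible because $\langle g,w_1\rangle=\omega\neq0$. The sweep from $x_0$ ends at $p_1=P+y$. For large $N$ it has $\Delta=N^2$ and $\|s\|^2\ge2N^2$, so iteration 0 makes no replacement.

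Iteration 1 therefore has $\sigma=0$, $\ p_2=p_*+y$ and $s=Kd_*$. By the choice of $K$, it discards $g$. The direction $w_1$ moves to the first position, and the new list is arranged. The pair $(p_2,s/K)$ has $\delta=1/2$, $\ \beta/\delta=\zeta_*$, $\ E=0$ and $Y=1$.

Both decisions rest on strict inequalities, and both sweeps depend continuously on $g$ and $x_0$. Moreover, for every $g$ and $x_0$, the points $p_1$ and $p_2$ lie exactly in $W\oplus\mathbb Ry$, since each sweep ends with $T$. The hypotheses of Lemma 5.4 therefore hold in iteration 2 for all pairs near $(g,x_0)$.

Replace $g$ by $g+\eta'y$ with a small $\eta'\ne0$. Then (14) is a basis, so it defines a strictly convex quadratic as in Section 2. Let $U$ be a sufficiently small open ball around $x_0$. By Lemma 5.4, every run from $U$ converges to a point where $f=Y_\infty^2\ge1/4$, whereas $\min f=0$. ∎

## 6 Discussion

Algorithm 1 is not globally convergent on strictly convex quadratics, and it can be sublinear already in two variables. The usual stopping test, based on the relative decrease over one sweep, does not detect the failures in Theorems 4.1 and 5.1. The function values converge to a positive limit, so the test is eventually met for any positive tolerance.

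There is a simple repair. Saving the current point after the line search in Step 3 restores Powell's displacement. By Proposition 2.2, it also restores linear convergence on quadratics.

Our results concern exact computations, and we have not run numerical experiments. Condition (4) is open in both the quadratic and the starting point. Theorem 5.1 is open in the starting point only. Its proof uses a special quadratic and the exact inclusion $p,d\in W\oplus\mathbb Ry$, which rounding errors would disturb.

Three questions remain. We do not know whether the method can fail on a quadratic in three variables. We have not computed $n_0$, and the smallest dimension with an open set of failing starting points is unknown. Finally, we do not know whether failure can occur on an open set of pairs of quadratics and starting points.
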